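\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{df}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\oc}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Convergent Interpolation over Analytic Arcs]{An Elementary Proof of Convergent Interpolation to Cauchy Integrals over Analytic Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baratchart and Yattselev proved that, for suitable interpolation points, the diagonal multipoint Pad\'e approximants to the Cauchy integral of a non-vanishing Dini-continuous density on an analytic arc converge locally uniformly off the arc. We give a short proof of this theorem, with the same hypotheses and the same formula for the error. The underlying non-Hermitian orthogonality is reduced to an integral equation with an absolutely integrable kernel, to which a Riemann--Lebesgue argument applies. No Smirnov classes, singular integral operators, or Hankel and Toeplitz operators are needed. The asymptotics on the arc, originally obtained in the mean, come out uniform.
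\end{abstract}

\maketitle

\section{Introduction}

The convergence theory of diagonal Pad\'e approximants to Cauchy integrals begins with Markov's theorem on positive measures on a segment \cite{Mar}, which Gonchar and L\'opez extended to conjugate-symmetric interpolation points \cite{GL}. In that setting the denominators are orthogonal polynomials in the usual sense. For a complex density the orthogonality is non-Hermitian, and neither the degree of the denominators nor the location of their zeros is known in advance. On a segment, with interpolation at infinity, this difficulty was overcome by Nuttall and Singh \cite{NS}, by Magnus \cite{Mag}, and by Nuttall \cite{Nut}, who recast the problem as a singular integral equation.

On a curved arc, the interpolation points have to be matched to the geometry. Stahl \cite{St} and Gonchar and Rakhmanov \cite{GR} identified the relevant symmetry and obtained convergence in capacity, and Aptekarev \cite{Ap} obtained strong asymptotics for analytic densities. Baratchart and Yattselev \cite{BY} then showed that every analytic arc admits well-matched points, and that these yield locally uniform convergence for every non-vanishing Dini-continuous density. The later Riemann--Hilbert treatments \cite{BY2,Y} allow Jacobi factors or several arcs, but ask more smoothness of the density. The paper \cite{BY3} treats Dini-continuous densities on three arcs with a common endpoint, for interpolation at infinity, by polynomial approximation and singular integral estimates. I know of no proof of the theorem of \cite{BY} in its full generality other than the original one.

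The aim of this paper is to give a simpler proof. The convergence theorem is Theorem \ref{thm:pade} below. We also reprove the two results on which it rests: the characterization of symmetric arcs (Theorem \ref{thm:sp}) and the strong asymptotics of the denominators (Theorem \ref{thm:sa}). These are Theorems 4, 1, and 2 of \cite{BY}, respectively, and no result of that paper is used. Its separate extension to densities with weak zeros \cite[Thm.~3]{BY} is not treated here.

We start as in \cite{Nut,BY}, from a boundary relation on the preimage of the arc under the Joukovski map, and we normalize the unknown functions as in \cite{BY}. There the relation leads to Hankel operators whose symbols are ratios of the two traces of a Szeg\H{o} function. These symbols are only known to be continuous, and this is what calls for the $L^p$ theory of the Cauchy singular operator. But such a ratio is a bounded holomorphic function divided by the density $h$. We absorb the holomorphic factor into the unknown, so that the symbol becomes $1/h$. The Dini condition makes the divided difference of $1/h$ integrable, and the whole argument can then be run in the supremum norm with Cauchy's formula and bounded convergence. The existence of good interpolation points, derived in \cite{BY} from a series of Green identities, follows here from one contour shift.

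The individual devices have classical precedents. Divided-difference kernels are the standard means of regularizing singular integral equations \cite{Gak}, and the reciprocal of the weight is central to Bernstein's method \cite[Ch.~XII]{Sz}, as well as to \cite{NS,BY3}. Uniform asymptotics on the support were proved by Badkov \cite{Bad} for positive Dini weights on the circle. Ikonomov, Kovacheva, and Suetin \cite{IKS} derived Bernstein's formula from Nuttall's equation for complex Dini--Lipschitz weights on a segment. Testing a weakly null sequence against a compact family is the mechanism of \cite{BY}; see also \cite[Sec.~2]{DY}. The interpolation points are those of \cite{BY} with a particular choice of parameters, and they are modeled on Fej\'er points \cite[Ch.~VII]{Wal}.

Section \ref{sec:main} contains the statements and Section \ref{sec:aux} the preliminaries, with proofs. The theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:ex} gives two examples.

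\section{Main Results}
\label{sec:main}

Throughout, $F$ is a rectifiable Jordan arc running from $-1$ to $1$, and $D:=\overline\C\setminus F$. Superscripts $+$ and $-$ on a function denote its traces on the left and right sides of $F$. Put
\[
w(z):=\sqrt{z^2-1},\qquad \varphi(z):=z+w(z),\qquad d\varpi(t):=\frac{i\,dt}{\pi w^+(t)},
\]
with the branch in $D$ for which $w(z)/z\to1$ at infinity. The Joukovski map is $J(\tau):=(\tau+1/\tau)/2$. The arc is \emph{analytic} if $F=p([-1,1])$ for some $p$ holomorphic and univalent near $[-1,1]$. We normalize $p(\pm1)=\pm1$.

\subsection{Symmetry Property}

A \emph{scheme} $\E=\{E_n\}$ is a sequence of multisets $E_n\subset D$ of $2n$ points each. Its support is $\supp(\E):=\bigcap_n\overline{\bigcup_{k\ge n}E_k}$. Let $v_n$ be the monic polynomial whose zeros are the finite points of $E_n$, and let
\[
r_n(z):=\prod_{e\in E_n}\frac{\varphi(z)-\varphi(e)}{1-\varphi(e)\varphi(z)},
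\]
where a point $e=\infty$ contributes the factor $1/\varphi(z)$.

\begin{df}
The arc $F$ is symmetric with respect to $\E$ if the traces $r_n^\pm$ are uniformly bounded on $F$ and $r_n\to0$ locally uniformly in $D$.
\end{df}

\begin{df}
Let $\nu$ be a probability measure with compact support in $\C\setminus F$, let $U^\nu$ be its logarithmic potential, and let $\lambda$ be the weighted equilibrium distribution of $F$ in the field $-U^\nu$. The arc is symmetric in this field if the derivatives of $U^\lambda-U^\nu$ along the two one-sided normals, taken as limits along these normals, agree almost everywhere on $\supp(\lambda)$.
\end{df}

The normalization of $\nu$ to unit mass is the one used in the proof in \cite{BY}.

\begin{thm}
\label{thm:sp}
Suppose that for some $\beta>1/2$ the length of the subarc of $F$ between $t$ and $\pm1$ is $O(|t\mp1|^\beta)$ as $t\to\pm1$. The following are equivalent:
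\begin{itemize}
\item[(a)] $F$ is symmetric with respect to a scheme $\E$ with $\supp(\E)\subset D$;
\item[(b)] $F$ is symmetric in the field $-U^\nu$ for some $\nu$ as above;
\item[(c)] $F$ is analytic.
\end{itemize}
If $F=p([-1,1])$ is analytic, then in \textup{(a)} one can take
\begin{equation}
\label{eq:points}
E_n=\left\{p\big(J(\rho e^{\pi ij/n})\big):\ j=1,\ldots,2n\right\}
\end{equation}
for any $\rho\in(0,1)$ such that $p$ is holomorphic and univalent on a neighborhood of the closed region bounded by the ellipse $J(\rho\T)$.
\end{thm}

Only the last assertion is needed for Pad\'e approximation.

\subsection{Strong Asymptotics for Non-Vanishing Densities}

A set of functions on a compact subset of $\C$ is a \emph{Dini family} if it is uniformly bounded and all its members satisfy
\[
|k(s)-k(t)|\le\omega(|s-t|),\qquad \int_0^1\frac{\omega(x)}x\,dx<\infty,
\]
with one non-decreasing function $\omega$ on $[0,\infty)$. A function is \emph{Dini-continuous} if it belongs to such a family. For $h$ Dini-continuous and non-vanishing on $F$, and $\log h$ a continuous logarithm, the geometric mean and the Szeg\H{o} function are
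\begin{align*}
G_h&:=\exp\left\{\int_F\log h\,d\varpi\right\},\\
S_h(z)&:=\exp\left\{\frac{w(z)}2\int_F\frac{\log h(t)}{z-t}\,d\varpi(t)-\frac12\int_F\log h\,d\varpi\right\}.
\end{align*}

\begin{thm}
\label{thm:sa}
Let $F$ be analytic and symmetric with respect to $\E$. Let $\{h_n\}$ be a Dini family on $F$ with $\inf_n\min_F|h_n|>0$, and put $w_n:=h_n/v_n$. Let $q_n\not\equiv0$ be polynomials of degree at most $n$ such that
\begin{equation}
\label{eq:orth}
\int_F t^jq_n(t)w_n(t)\,d\varpi(t)=0,\qquad j=0,\ldots,n-1.
\end{equation}
Define
\[
R_n(z):=\int_F\frac{q_n(t)w_n(t)}{z-t}\,d\varpi(t),\qquad S_n:=(2/\varphi)^nS_{w_n},\qquad \gamma_n:=2^{1-2n}G_{w_n}.
\]
Then $\deg q_n=n$ for all large $n$. With $q_n$ monic,
\begin{equation}
\label{eq:sa1}
q_n=[1+o(1)]/S_n,\qquad R_nw=(1+d_n)\gamma_nS_n,
\end{equation}
where $o(1)$ is locally uniform in $D$, while $d_n$ has continuous traces on $F$ and tends to zero uniformly in all of $D$. On $F$,
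\begin{equation}
\label{eq:sa2}
q_n=\frac{1+d_n^-}{S_n^+}+\frac{1+d_n^+}{S_n^-},\qquad (R_nw)^\pm=(1+d_n^\pm)\gamma_nS_n^\pm .
\end{equation}
Finally, $\gamma_n^{-1}q_n^2w_n\,d\varpi\to d\varpi$ in the weak$^*$ sense.
\end{thm}

By the Arzel\`a--Ascoli theorem, the assumption on $\{h_n\}$ is equivalent to the relative compactness assumed in \cite[Thm.~2]{BY}. There $d_n^\pm$ are shown to tend to zero in $L^p(|d\varpi|)$ for every $p<\infty$, which follows from the uniform convergence asserted here. As in \cite{BY}, the points of $\E$ are allowed to approach $F$.

\subsection{Multipoint Pad\'e Approximation}

For a complex measure $\mu$ on $F$, let $f_\mu(z):=\int(z-t)^{-1}d\mu(t)$.

\begin{df}
The $n$-th diagonal Pad\'e approximant to $f_\mu$ associated with $\E$ is $\Pi_n=p_n/q_n$, where $p_n$ and $q_n\not\equiv0$ are polynomials of degree at most $n$ such that $(q_nf_\mu-p_n)/v_n$ is holomorphic in $D$ and is $O(z^{-n-1})$ at infinity.
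\end{df}

These are $2n+1$ homogeneous linear conditions on $2n+2$ coefficients, and $q_n\equiv0$ would force $p_n\equiv0$. Hence a solution exists. What follows applies to any solution.

\begin{thm}
\label{thm:pade}
Every analytic arc $F$ is symmetric with respect to some scheme. Let $\E$ be any such scheme, and let $d\mu=\dot\mu\,d\varpi$ with $\dot\mu$ Dini-continuous and non-vanishing on $F$. Then
\[
(f_\mu-\Pi_n)\,w=[2G_{\dot\mu}+o(1)]\,S_{\dot\mu}^2\,r_n
\]
locally uniformly in $D$. In particular, $\Pi_n\to f_\mu$ locally uniformly in $D$.
\end{thm}

One obtains the same class of measures $\mu$ if $\varpi$ is replaced by the equilibrium distribution of $F$. This is checked at the end of Section \ref{ss:j}.

\section{Auxiliary Material}
\label{sec:aux}

\subsection{Joukovski Transformation}
\label{ss:j}

The set $\Gamma:=J^{-1}(F)$ consists of two copies of $F$ joined at $\pm1$, so it is a Jordan curve. We orient it counterclockwise and write $D^+$ and $D^-$ for its interior and exterior. The solutions of $J(\tau)=z$ are $\varphi(z)^{\pm1}$. Hence the connected sets $1/\varphi(D)\ni0$ and $\varphi(D)\ni\infty$ cover the complement of $\Gamma$, and they must be $D^+$ and $D^-$. Thus $J$ maps $D^+$ conformally onto $D$, and the inversion $\tau\mapsto1/\tau$ preserves $\Gamma$ and exchanges $D^+$ with $D^-$.

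We transplant functions from $D$ to $D^+$, and from $F$ to $\Gamma$, by composing with $J$, and we keep their names. Write $f^*(\tau):=f(1/\tau)$. A function $\psi$ on $F$ then satisfies $\psi^*=\psi$, and the two traces of a function on $D$ become $f$ and $f^*$ on $\Gamma$. In the variable $\tau\in D^+$,
\[
\varphi=\frac1\tau,\qquad w=\frac{1/\tau-\tau}2,\qquad r_n=\prod_{e\in E_n}\frac{\tau-\epsilon}{1-\epsilon\tau},\quad \epsilon:=\frac1{\varphi(e)}\in D^+.
\]

For the rest of Section \ref{sec:aux}, $F=p([-1,1])$ is analytic. Choose an annulus $\Omega=\{\rho_0<|\zeta|<1/\rho_0\}$ such that $p$ is univalent in the elliptic domain $J(\Omega)$. There $(p^2(x)-1)/(x^2-1)$ is holomorphic and zero-free, so it has a holomorphic square root $m$. Put
\[
\Phi(\zeta):=p(J(\zeta))+\tfrac12(\zeta-1/\zeta)\,m(J(\zeta)),\qquad \zeta\in\Omega.
\]
Then
\begin{equation}
\label{eq:Phi}
\Phi\Phi^*=1,\qquad J\circ\Phi=p\circ J.
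\end{equation}
If $\Phi(\zeta)=\Phi(\xi)$, then $\xi=\zeta$ or $\xi=1/\zeta$, and in the second case $\zeta-1/\zeta=0$. So $\Phi$ is univalent, and therefore bi-Lipschitz on compact subsets of $\Omega$, and $\Gamma=\Phi(\T)$. Changing the sign of $m$ if necessary, we may assume that $\Phi$ maps $\{\rho_0<|\zeta|<1\}$ into $D^+$.

Inversion reverses both the orientation of $\Gamma$ and the sign of $ds/s$, so $\int_\Gamma f^*ds/s=\int_\Gamma f\,ds/s$. The point $s=\varphi^+(t)$ runs clockwise over one half of $\Gamma$, with $dt/w^+(t)=ds/s$. Consequently
\begin{equation}
\label{eq:change}
\int_F\psi\,d\varpi=\frac1{2\pi i}\int_\Gamma\psi(s)\frac{ds}s,\qquad\psi\in C(F).
\end{equation}

The remark after Theorem \ref{thm:pade}, which is not used below, now follows. Let $\phi$ map $D^+$ conformally onto the unit disk with $\phi(0)=0$. It extends conformally across $\Gamma$. The equilibrium distribution of $F$ is the image under $J$ of the harmonic measure $\chi(s)\,ds/(2\pi is)$, where $\chi=s\phi'/\phi$. By \eqref{eq:change}, its density with respect to $\varpi$ is $(\chi+\chi^*)/2$, a holomorphic function of $J(s)$ near $F$. This density has no zeros on $F$, because harmonic measure and its image under inversion both have positive density with respect to arclength.

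\subsection{The Cauchy Integral Operator}

Let $\A$ be the space of functions holomorphic in $D^+$ and continuous on its closure, with norm $\|f\|:=\max_\Gamma|f|$. For $k\in C(\Gamma)$ put
\[
\oc k(\tau):=\frac1{2\pi i}\int_\Gamma\frac{k(s)}{s-\tau}\,ds,\quad \tau\notin\Gamma,
\qquad
K_{k,\tau}(s):=\frac{k(s)-k(\tau^\circ)}{s-\tau},\quad\tau\in\C,
\]
where $\tau^\circ$ is a point of $\Gamma$ nearest to $\tau$. For $f\in\A$, Cauchy's formula says that
\begin{equation}
\label{eq:cauchy}
\oc f=\begin{cases}f&\text{in }D^+,\\0&\text{in }D^-,\end{cases}
\qquad
\oc (f^*)=\begin{cases}f(0)&\text{in }D^+,\\f(0)-f^*&\text{in }D^-.\end{cases}
\end{equation}

\begin{lem}
\label{lem:K}
Let $\K$ be a Dini family on $\Gamma$. The kernels $K_{k,\tau}$, $k\in\K$, $\tau\in\C$, are bounded in $L^1(\Gamma)$. If $k_n\in\K$ converge uniformly to $k$ and $\tau_n\to\tau\in\Gamma$, then $K_{k_n,\tau_n}\to K_{k,\tau}$ in $L^1(\Gamma)$. In particular, $\{K_{k,\tau}:k\in\K,\ \tau\in\Gamma\}$ is relatively compact in $L^1(\Gamma)$.
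\end{lem}

\begin{proof}
For $s\in\Gamma$ we have $|s-\tau^\circ|\le2|s-\tau|$, and so $|K_{k,\tau}(s)|\le2\omega(|s-\tau^\circ|)/|s-\tau^\circ|$. As $\Phi$ is bi-Lipschitz on $\T$,
\[
\int_{\Gamma\cap\{|s-\tau^\circ|<\delta\}}|K_{k,\tau}(s)|\,|ds|\le C\int_0^{C\delta}\frac{\omega(x)}x\,dx ,
\]
with $C$ depending only on $\Gamma$. A large $\delta$ gives the first claim. In the second, $\tau_n^\circ\to\tau$ and the kernels converge uniformly on $\{|s-\tau|\ge\delta\}$. The rest of $\Gamma$ contributes little when $\delta$ is small and $n$ is large, by the same estimate, which also holds for the limit $k$. The last claim follows from the Arzel\`a--Ascoli theorem.
\end{proof}

For $k\in\K$, $f\in\A$, and $\tau\notin\Gamma$, we have by \eqref{eq:cauchy}
\begin{equation}
\label{eq:split}
\oc(kf)(\tau)=k(\tau^\circ)\,\oc f(\tau)+\frac1{2\pi i}\int_\Gamma K_{k,\tau}(s)f(s)\,ds .
\end{equation}
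By the lemma, the last integral is continuous in $\tau$ at the points of $\Gamma$. Taking $f=1$ gives Plemelj's theorem in a uniform version: $\oc k$ extends continuously to $\Gamma$ from either side, the inner limit minus the outer limit equals $k$, and $|\oc k|$ is bounded by a constant depending only on $\K$ and $\Gamma$.

The second tool is an analog of the Riemann--Lebesgue lemma.

\begin{lem}
\label{lem:RL}
Let $f_n\in\A$ be uniformly bounded and tend to zero pointwise in $D^+$. Then $\int_\Gamma Kf_n\,ds\to0$, uniformly for $K$ in any relatively compact subset of $L^1(\Gamma)$.
\end{lem}

\begin{proof}
The functionals $K\mapsto\int_\Gamma Kf_n\,ds$ are uniformly bounded on $L^1(\Gamma)$, and step functions are dense there. So it suffices to treat the indicator of a single subarc $\Phi(\{e^{i\theta}:\theta_1\le\theta\le\theta_2\})$. Fix $\rho\in(\rho_0,1)$. By Cauchy's theorem, this subarc may be replaced by the image under $\Phi$ of the other three sides of the sector $\{\rho\le|\zeta|\le1,\ \theta_1\le\arg\zeta\le\theta_2\}$. The new path lies in $D^+$ except for its endpoints, and bounded convergence applies.
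\end{proof}

\subsection{Szeg\H{o} Functions}

For Dini-continuous $\psi$ on $F$, set
\[
X\psi(z):=w(z)\int_F\frac{\psi(t)}{z-t}\,d\varpi(t).
\]
If $z=J(\tau)$, $\tau\in D^+$, and $t=J(s)$, then
\[
\frac{w(z)}{(z-t)\,s}=\frac1{s-\tau}-\frac1{s-1/\tau}.
\]
So \eqref{eq:change} gives $X\psi=\oc\psi-(\oc\psi)^*$ in $D^+$. Since $J$ is Lipschitz on $\Gamma$, a Dini family on $F$ transplants to one on $\Gamma$. Plemelj's theorem therefore yields
\begin{equation}
\label{eq:X}
X\psi\in\A,\qquad X\psi+(X\psi)^*=2\psi\ \text{ on }\Gamma,\qquad (X\psi)|_{\tau=0}=\int_F\psi\,d\varpi,
\end{equation}
and $\|X\psi\|$ is bounded on Dini families.

Apply this to $\psi=\log h$. Since $X1=1$, neither $G_h$ nor $S_h$ depends on the branch of the logarithm, and both are multiplicative in $h$. The function $S_h$ belongs to $\A$, has no zeros in $\overline{D^+}$, equals $1$ at $\tau=0$, and satisfies
\begin{equation}
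\label{eq:S}
G_hS_hS_h^*=h\ \text{ on }\Gamma,\qquad G_hS_h^2=\exp(X\log h).
\end{equation}
If $\{h_n\}$ is as in Theorem \ref{thm:sa}, then $\{1/h_n\}$ is a Dini family. So is $\{\log h_n\}$, with the branches for which $|\operatorname{Im}\log h_n(1)|\le\pi$, because the $h_n$ are equicontinuous and the logarithm is locally Lipschitz away from $0$. Hence the functions $G_{h_n}S_{h_n}^2$ are uniformly bounded.

It remains to compute $S_{v_n}$. For a finite point $e=J(\epsilon)$, $\epsilon\in D^+$,
\[
J(s)-e=c\,(1-\epsilon s)(1-\epsilon/s),\qquad c=-1/(2\epsilon).
\]
The branch $\ell=\log(1-\epsilon\tau)$ with $\ell(0)=0$ lies in $\A$, as $1/\epsilon\in D^-$. By \eqref{eq:cauchy}, $X(\log c+\ell+\ell^*)=\log c+2\ell$. Thus $t-e$ has geometric mean $c$ and Szeg\H{o} function $1-\epsilon\tau$. Multiplying over the finite points of $E_n$, we get the identities of rational functions $v_n=G_{v_n}S_{v_n}S_{v_n}^*$ and $r_n=\tau^{2n}S_{v_n}^*/S_{v_n}$. Therefore
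\begin{equation}
\label{eq:Sv}
\tau^{2n}v_n=G_{v_n}S_{v_n}^2\,r_n .
\end{equation}

\section{Proofs}
\label{sec:proofs}

\subsection{Proofs of Theorems \ref{thm:sa} and \ref{thm:pade}}

\begin{proof}[Proof of Theorem \ref{thm:sa}]
Put $g_n:=G_{h_n}S_{h_n}^2r_n\in\A$ and $k_n:=1/h_n$. By symmetry, the $g_n$ are uniformly bounded and tend to zero in $D^+$. Since $S_n=(2\tau)^nS_{w_n}$, formulas \eqref{eq:S} and \eqref{eq:Sv} give
\begin{equation}
\label{eq:Sn}
\gamma_nS_nS_n^*=2w_n\ \text{ on }\Gamma,\qquad \gamma_nv_nS_n^2=2g_n\ \text{ in }\overline{D^+}.
\end{equation}
Dividing the second by the first, we obtain the factorization on which the proof rests:
\begin{equation}
\label{eq:key}
S_n/S_n^*=k_ng_n\quad\text{on }\Gamma.
\end{equation}

Define
\[
a_n:=\frac{R_nw}{\gamma_nS_n},\qquad b_n:=q_nS_n .
\]
The only zero of $S_n$ in $\overline{D^+}$ is the origin, and its order is $n$. Hence $b_n\in\A$, and $b_n(0)$ is the coefficient of $z^n$ in $q_n$. By \eqref{eq:orth}, $R_nw=X(q_nw_n)$ vanishes at $\tau=0$ to order at least $n$, so $a_n\in\A$ as well. By \eqref{eq:X} and \eqref{eq:Sn},
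\begin{equation}
\label{eq:jump}
a_nS_n+a_n^*S_n^*=q_nS_nS_n^*\quad\text{on }\Gamma.
\end{equation}
In view of \eqref{eq:key}, this is
\begin{equation}
\label{eq:bvp}
b_n=a_n^*+k_nf_n,\qquad f_n:=g_na_n\in\A .
\end{equation}
Since $q_n\not\equiv0$, we have $a_n\not\equiv0$, and we may scale $q_n$ so that $\|a_n\|=1$. Then $\{f_n\}$ satisfies the hypotheses of Lemma \ref{lem:RL}.

Apply $\oc$ to \eqref{eq:bvp} and use \eqref{eq:cauchy}. In $D^+$ this gives
\begin{equation}
\label{eq:b}
b_n(\tau)-a_n(0)=\frac1{2\pi i}\int_\Gamma\frac{k_n(s)}{s-\tau}\,f_n(s)\,ds,\qquad\tau\in D^+.
\end{equation}
In $D^-$ it gives $a_n^*-a_n(0)=\oc(k_nf_n)$. Letting $\tau$ approach $\Gamma$ and using \eqref{eq:split}, we arrive at
\begin{equation}
\label{eq:a}
a_n(1/\tau)-a_n(0)=\frac1{2\pi i}\int_\Gamma\frac{k_n(s)-k_n(\tau)}{s-\tau}\,f_n(s)\,ds,\qquad\tau\in\Gamma.
\end{equation}
The kernels in \eqref{eq:a} form a relatively compact subset of $L^1(\Gamma)$ by Lemma \ref{lem:K}. So do those in \eqref{eq:b} when $\tau$ stays in a compact subset of $D^+$, by the Arzel\`a--Ascoli theorem. Lemma \ref{lem:RL} now shows that
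\[
\|a_n-a_n(0)\|\to0,\qquad b_n-a_n(0)\to0\ \text{ locally uniformly in }D^+.
\]
As $\|a_n\|=1$, it follows that $|a_n(0)|\to1$, and then that $b_n(0)/a_n(0)\to1$. Hence $\deg q_n=n$ for large $n$. Dividing $q_n$ by $b_n(0)$ makes it monic, and with this normalization
\begin{equation}
\label{eq:lim}
\|a_n-1\|\to0,\qquad b_n\to1\ \text{ locally uniformly in }D^+.
\end{equation}
This is \eqref{eq:sa1} with $d_n=a_n-1$, and \eqref{eq:sa2} follows from \eqref{eq:jump}.

Finally, \eqref{eq:key} implies that $k_ng_n(k_ng_n)^*=1$. So by \eqref{eq:Sn} and \eqref{eq:bvp},
\[
\gamma_n^{-1}q_n^2w_n=\tfrac12b_nb_n^*=a_na_n^*+\tfrac12\left[k_ng_na_n^2+(k_ng_na_n^2)^*\right].
\]
For $\psi\in C(F)$, formula \eqref{eq:change} then gives
\[
\int_F\psi\,\frac{q_n^2w_n}{\gamma_n}\,d\varpi=\frac1{2\pi i}\int_\Gamma\psi\,a_na_n^*\,\frac{ds}s+\frac1{2\pi i}\int_\Gamma\frac{\psi k_n}{s}\,g_na_n^2\,ds .
\]
The first term tends to $\int_F\psi\,d\varpi$ by \eqref{eq:lim}, and the second tends to zero by Lemma \ref{lem:RL}.
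\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pade}]
The existence of a scheme is proved in the first step of Section \ref{ss:sp}. Let $h_n=\dot\mu$. Given a finite $z\in D$, surround $F$ by a positively oriented contour $L$ that leaves $z$ and the zeros of $v_n$ outside. Cauchy's formula for the exterior of $L$ gives
\[
\frac{q_nf_\mu-p_n}{v_n}(z)=\frac1{2\pi i}\int_L\frac{q_nf_\mu-p_n}{v_n}(\zeta)\,\frac{d\zeta}{z-\zeta}=\int_F\frac{q_n(t)}{v_n(t)}\frac{d\mu(t)}{z-t}=R_n(z).
\]
Here the term with $p_n$ drops out, being holomorphic inside $L$, and the other term is evaluated by Fubini's theorem and Cauchy's formula. Thus $R_n=O(z^{-n-1})$, which is \eqref{eq:orth}. By \eqref{eq:Sn},
\begin{equation}
\label{eq:err}
(f_\mu-\Pi_n)\,w=\frac{v_nR_nw}{q_n}=\gamma_nv_nS_n^2\,\frac{a_n}{b_n}=2G_{\dot\mu}S_{\dot\mu}^2\,r_n\,\frac{a_n}{b_n},
\end{equation}
and $a_n/b_n\to1$ locally uniformly by \eqref{eq:lim}.
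\end{proof}

\subsection{Proof of Theorem \ref{thm:sp}}
\label{ss:sp}

For a measure $\sigma$ on $\overline{D^+}$, put
\[
u_\sigma(\tau):=\int\kappa(\tau,\epsilon)\,d\sigma(\epsilon),\qquad \kappa(\tau,\epsilon):=\log\left|\frac{\tau-\epsilon}{1-\tau\epsilon}\right|.
\]
The kernel $\kappa$ changes sign when either variable is inverted.

\smallskip\noindent{\bf (c)$\Rightarrow$(a).} Choose $\Omega$ in Section \ref{ss:j} with $\rho_0<\rho$, and fix $\tau=\Phi(\zeta)\in\Gamma$. We claim that
\begin{equation}
\label{eq:mean}
\int_0^{2\pi}\kappa\big(\tau,\Phi(\rho e^{i\theta})\big)\,d\theta=0 .
\end{equation}
As a function of $\epsilon$, the quotient $(\tau-\epsilon)/(1-\tau\epsilon)$ has neither zeros nor poles in the simply connected domain $D^+$. Hence $\kappa(\tau,\cdot)$ is the real part of a holomorphic function there, and by Cauchy's theorem the integral in \eqref{eq:mean} does not depend on $\rho\in(\rho_0,1)$. Let $\rho\to1$. Since $\Phi$ is bi-Lipschitz near $\T$ and $|\zeta^{\pm1}-\rho e^{i\theta}|\ge\frac12|\zeta^{\pm1}-e^{i\theta}|$, the integrand is dominated by
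\[
C+\big|\log|\zeta-e^{i\theta}|\big|+\big|\log|\zeta^{-1}-e^{i\theta}|\big| .
\]
So the integral equals its value at $\rho=1$. There the integrand is odd in $\theta$ by \eqref{eq:Phi}, which proves the claim.

By \eqref{eq:Phi}, the points \eqref{eq:points} correspond to $\epsilon_j=\Phi(\rho e^{\pi ij/n})\in D^+$. Thus
\[
\log|r_n(\tau)|=\sum_{j=1}^{2n}\kappa(\tau,\epsilon_j)
\]
is $n/\pi$ times a Riemann sum for \eqref{eq:mean}. The $\theta$-derivative of the integrand is bounded uniformly in $\tau\in\Gamma$, so the error of this Riemann sum is $O(1/n)$. Hence $\log|r_n|=O(1)$ on $\Gamma$. The functions $r_n$ are therefore uniformly bounded in $D^+$, and they have $2n$ zeros on the fixed compact set $\Phi(\rho\T)$. By the theorems of Montel and Hurwitz, $r_n\to0$ locally uniformly in $D^+$. This proves (a), and the proof of Theorem \ref{thm:pade} is complete.

\smallskip
The remaining implications pass through one more condition:
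\begin{itemize}
\item[(d)] $u_\sigma=0$ on $\Gamma$ for some probability measure $\sigma$ with compact support in $D^+$.
\end{itemize}
Under (d), $-u_\sigma$ is the Green potential $V_\sigma$ of $\sigma$ in $D^+$, because $u_\sigma+V_\sigma$ is harmonic in $D^+$ and vanishes on $\Gamma$.

\smallskip\noindent{\bf (a)$\Rightarrow$(d).} Let $\sigma_n$ be the normalized counting measure of the zeros of $r_n$ in $D^+$. For large $n$ these measures are carried by one compact subset of $D^+$. Since $r_nr_n^*=1$, we have $u_{\sigma_n}=\frac1{2n}\log|r_n|=O(1/n)$ on $\Gamma$. Any weak$^*$ limit point of $\{\sigma_n\}$ satisfies (d).

\smallskip\noindent{\bf (d)$\Rightarrow$(c).} The function $u=u_\sigma$ is harmonic near $\Gamma$, negative in $D^+$, and positive in $D^-$, as $u^*=-u$. So its zero set is $\Gamma$. At a critical point on $\Gamma$, at least four branches of the zero set would meet, which is impossible for a Jordan curve. Hence $\Gamma$ is a regular analytic curve on which $u$ has a positive outer normal derivative. The total flux is $2\pi\sigma(D^+)=2\pi$.

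It follows that $\Psi:=e^{u+i\tilde u}$, where $\tilde u$ is the conjugate function with $\tilde u(1)=0$, is single-valued near $\Gamma$, has non-zero derivative, and maps $\Gamma$ bijectively onto $\T$. Thus $\Psi$ is univalent near $\Gamma$. The product $\Psi\Psi^*$ is unimodular and equals $1$ at $1$, so $\Psi^*=1/\Psi$. Therefore $J\circ\Psi$ is invariant under inversion, and $J\circ\Psi=P\circ J$ with $P$ holomorphic near $F$. If $J(\Psi(\tau_1))=J(\Psi(\tau_2))$, then $\tau_2=\tau_1^{\pm1}$, so $P$ is univalent. Since $P(F)=[-1,1]$, we may take $p=P^{-1}$.

\smallskip\noindent{\bf (b)$\Rightarrow$(d) and (c)$\Rightarrow$(b).} The length of $\Gamma$ is at most $C\int_F|1-t^2|^{-1/2}|dt|$. This is finite, because $|t\mp1|\ge c\,l^{1/\beta}$ at arclength distance $l$ from $\pm1$, and $\beta>1/2$. Let $\nu$ be a probability measure with compact support in $\C\setminus F$, let $\sigma$ be its lift to $D^+$, and let $\hat\sigma$ be the balayage of $\sigma$ onto $\Gamma$. We use three classical facts.
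\begin{itemize}
\item The measure $\lambda$ is the balayage of $\nu$ onto $F$, its support is $F$, and $U^\nu-U^\lambda$ differs by a constant from the Green potential of $\nu$ in $D$, which transplants to $V_\sigma$ \cite[Secs.~I.3, II.4, II.5]{ST}.
\item The potentials $U^{\hat\sigma}$ and $U^\sigma$ agree at every point of $\Gamma$, since $D^+$ is bounded and regular \cite[Sec.~II.4]{ST}.
\item Since $\Gamma$ is rectifiable, the inner normal derivative $\partial_nV_\sigma$ exists almost everywhere as a non-tangential limit, and $2\pi\,d\hat\sigma=\partial_nV_\sigma\,|ds|$. This is the Poisson formula for the disk, carried over by a Riemann map, whose derivative lies in $H^1$ by the theorem of F. and M. Riesz \cite[Sec.~6.3]{Pom}.
\end{itemize}
As $J$ is conformal on $\Gamma\setminus\{\pm1\}$, the first and third facts show that $F$ is symmetric in the field $-U^\nu$ exactly when $\hat\sigma$ is invariant under inversion.

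If (b) holds, the second fact gives $u_\sigma=u_{\hat\sigma}$ on $\Gamma$. The right-hand side vanishes, because $\hat\sigma$ is invariant and $\kappa(\tau,\cdot)$ is odd under inversion. This is (d).

If (c) holds, let $\sigma$ be the image under $\Phi$ of normalized arclength on $\rho\T$, and let $\nu$ be the image of $\sigma$ under $J$. By \eqref{eq:mean}, $V_\sigma=-u_\sigma$. This function is harmonic across $\Gamma$ and odd under inversion, and inversion is conformal and exchanges inner and outer normals. Hence $\partial_nV_\sigma\,|ds|$ is invariant, and (b) follows. \qed

\section{Examples}
\label{sec:ex}

If $\dot\mu\equiv1$, then $f_\mu=1/w$ and the kernel in \eqref{eq:a} vanishes. So $a_n$ is constant, $b_n=a_n(1+r_n)$, and \eqref{eq:err} becomes the exact formula
\[
(f_\mu-\Pi_n)\,w=\frac{2r_n}{1+r_n}.
\]
For $F=[-1,1]$ and $p(x)=x$, the points \eqref{eq:points} give $r_n=(\tau^{2n}-\rho^{2n})/(1-\rho^{2n}\tau^{2n})$. In the limit $\rho\to0$ one recovers the classical approximants, whose denominators are the Chebyshev polynomials.

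For a curved example, let $p(x)=x+i\alpha(1-x^2)$ with real $\alpha\ne0$, so that $F$ is an arc of a parabola. Since $p(x)-p(y)=(x-y)\big(1-i\alpha(x+y)\big)$, the map $p$ is univalent in the strip $|\operatorname{Im}x|<1/(2|\alpha|)$. Theorem \ref{thm:pade} therefore applies to the points \eqref{eq:points} whenever $0<1/\rho-\rho<1/|\alpha|$. The same points serve for every non-vanishing Dini-continuous density on $F$.

\end{document}
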